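\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\def\BR{{\mathbb R}}
\def\BC{{\mathbb C}}
\def\ze{\zeta}
\def\vp{\varphi}
\def\g{\gamma}
\def\wt{\widetilde}
\def\cN{{\mathcal N}}
\def\cY{{\mathcal Y}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\diag{\mathop{\rm diag}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\spn{\mathop{\rm span}\nolimits}

\title{Weyl functions, asymptotic freedom and outgoing waves for the nonlinear optics equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The large time behaviour of the $N$-wave equation is studied without smallness or genericity assumptions. A solution is shown to split, in the $L^2$ norm, into freely travelling waves in three cases: for the Hermitian equation with any $L^2$ data, for every non-explosive three-wave system with any $L^2$ data, and for every non-explosive $N$-wave equation with any data in $L^1\cap L^2$. For each of the remaining non-explosive equations with distinct velocities, there are arbitrarily small $L^2$ solutions which do not split. In the first and third cases the outgoing waves are recovered from the Weyl function of the initial data by a factorization. An initial-boundary value problem in the quarter-plane is treated as well.
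\end{abstract}

\section{Introduction}

Resonant interaction of $N=m(m-1)/2$ wave packets on a line is governed by the nonlinear optics ($N$-wave) equation \cite{AH, ZM}
\begin{equation}\label{Nw}
[D,u_t]-[\breve D,u_x]=\big[[D,u],[\breve D,u]\big],\qquad u^*=BuB .
\end{equation}
Here $u$ is an $m\times m$ matrix function with zero diagonal. The matrices $D=\diag\{d_j\}$, $\breve D=\diag\{\breve d_j\}$ and $B=\diag\{b_j\}$ are real, $d_1>\dots>d_m$, and $b_j=\pm1$. The auxiliary linear systems are
\begin{equation}\label{Lax}
Y_x=(izD-\ze)Y,\quad Y_t=(iz\breve D-\breve\ze)Y,\qquad \ze=[D,u],\quad \breve\ze=[\breve D,u].
\end{equation}
We take $\ze=-B\ze^*B$ as the unknown. Put $d_{jk}=d_j-d_k$ and introduce the velocities $c_{jk}=-(\breve d_j-\breve d_k)/d_{jk}$. The Cauchy problem for (\ref{Nw}) becomes
\begin{equation}\label{eq}
(\partial_t+c_{jk}\partial_x)\ze_{jk}=\sum_{l\ne j,k}(c_{jl}-c_{lk})\ze_{jl}\ze_{lk}\quad (j\ne k),\qquad \ze(x,0)=\ze_0(x).
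\end{equation}
If the sequence $b_1,\dots,b_m$ changes sign twice and the velocities are distinct, then (\ref{eq}) contains the explosive three-wave system, and some smooth compactly supported data blow up (see \cite[Theorem 9.2.3]{Ra} and \cite[Section 1.1]{BJM}). Throughout the paper we consider the non-explosive case
\begin{equation}\label{B}
B=\diag\{I_{m_1},-I_{m_2}\},\quad m_1\ge1,\quad m_2\ge0,\qquad BD>0 .
\end{equation}
The last condition is only a normalization, since a scalar may be added to $D$. For $m=3$, the choice $B=I_3$ describes soliton exchange, and the other choices describe stimulated backscatter \cite{KRB}.

The waves have no dispersion and no self-interaction. One therefore expects them to pass through each other and then travel freely. Following \cite{DL}, we call this asymptotic freedom.

\begin{Dn}
A solution of (\ref{eq}) is asymptotically free if there is $\ze^+\in L^2(\BR)$ such that
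\[
\lim_{t\to+\infty}\int_\BR\big|\ze_{jk}(x,t)-\ze^+_{jk}(x-c_{jk}t)\big|^2dx=0\qquad (j\neq k).
\]
\end{Dn}

This is the form which soliton resolution takes for (\ref{Nw}), because solitons and radiation of one wave move together. The limit $t\to-\infty$ is obtained by changing the sign of $\breve D$.

Asymptotic freedom underlies the classical description of collisions by Zakharov and Manakov \cite{ZM}, Kaup \cite{Ka}, and Kaup, Reiman and Bers \cite{KRB}. Buckingham, Jenkins and Miller \cite[Section 1.2]{BJM} pointed out that, although this hypothesis is widely used, they knew of no rigorous proof even for three waves. It can be checked on explicit solutions \cite{DL}, and an analogue for discrete Boltzmann equations is due to Beale \cite{Be}. Yang and Fan \cite{YF} obtained asymptotics in space-time cones for $B=I_3$. Their data belong to a weighted Sobolev space and are generic in the sense of Beals and Coifman \cite{BC}: there are finitely many simple poles and no spectral singularities. Weyl functions need no genericity. A. Sakhnovich \cite{Sa} used them to solve the inverse problem for (\ref{Lax}), and described how they change under a shift in $x$ or $t$.

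Here we let the shift tend to infinity. We prove (Theorem \ref{main}) that the solution with $\ze_0\in L^2$ is asymptotically free if $B=I_m$, or if $m\le3$, or if $\ze_0\in L^1$. Spectral singularities and infinitely many solitons are allowed. The list is sharp: if $m\ge4$, $B\ne I_m$ and the velocities are distinct, then asymptotic freedom fails for some arbitrarily small $L^2$ data (Theorem \ref{counter}). For $B=I_m$, and also for integrable data, we express $\ze^+$ through the Weyl function of $\ze_0$ (Theorem \ref{formula}). For $B=I_m$ we also obtain asymptotic freedom in the quarter-plane with arbitrary $L^2$ initial and incoming boundary data (Theorem \ref{quarter}); for earlier work on that problem see \cite{Sa, XF}. No rate of convergence is claimed.

When $B=I_m$, the existence of $\ze^+$ follows from the signs of the Manley--Rowe fluxes. When $B\ne I_m$, these fluxes are indefinite in some directions. We then show that the shifted Weyl functions, multiplied by one fixed scalar function, are bounded in a Hardy space, and that their limits are unique. The same argument identifies $\ze^+$. The triangular factorization in this proof is the one familiar from the nonlinear steepest descent method \cite{DZ}, but weak convergence replaces the deformation of contours. The use of the Szeg\H{o} condition for $L^2$ potentials comes from the theory of Dirac operators, see \cite{De}.

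Section 2 contains preliminaries. The main theorem is stated in Section 3, where the flux arguments are given. Shifted Weyl functions are estimated in Section 4, and their limits are found in Section 5. The counterexample is constructed in Section 6 by Darboux matrices. Lemma \ref{Weyl} is proved in the Appendix.

We write $z=\lambda-i\eta$ and $\BC_-=\{\eta>0\}$. For a point $p=(x,t)$ we put $\ell(p)=xD+t\breve D=\diag\{\ell_j(p)\}$, so that $(\ell_j-\ell_k)(p)=d_{jk}(x-c_{jk}t)$. The set of all velocities is $\cC$. The standard basis of $\BC^m$ is $\{e_j\}$. For an index set $S$, $E_S$ is the corresponding diagonal projector and $e_S=\bigwedge_{j\in S}e_j$. Exterior powers are denoted by $\Lambda^r$, the operator norm by $\|\cdot\|$, and the $L^s(\BR)$ norm by $\|\cdot\|_s$. Subscripts $\pm$ mark the blocks of a matrix in the splitting (\ref{B}).

\section{Preliminaries}

By a solution of (\ref{eq}) we mean $\ze$ such that the functions $v_{jk}(y,t)=\ze_{jk}(y+c_{jk}t,t)$ belong to $X_T=L^2(\BR;C[-T,T])$ for all $T$ and satisfy (\ref{eq}), integrated in $t$, for almost all $y$. Put
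\begin{equation}\label{rho}
\begin{gathered}
\rho_j=\sum_{k\ne j}\frac{b_jb_k}{d_{jk}}|\ze_{jk}|^2,\qquad \Phi_j(x,t)=\int_{-\infty}^x\rho_j(y,t)\,dy,\\
\rho=-\sum_j\frac{\rho_j}{d_j}=\sum_{j<k}\frac{|\ze_{jk}|^2}{|d_jd_k|},\qquad Q=\int_\BR\rho\,dx .
\end{gathered}
\end{equation}
With a number $c\in\BR$ we associate the numbers
\begin{equation}\label{gam}
\g_j=cd_j+\breve d_j,\qquad \g_j-\g_k=d_{jk}(c-c_{jk}).
\end{equation}
The next proposition is of a standard kind (compare \cite{Ra, Ta}).

\begin{Pn}\label{wp}
For $\ze_0\in L^2$ problem (\ref{eq}) has a unique solution. It depends continuously on $\ze_0$ in each $X_T$, and $\|v(\cdot,t)-v(\cdot,s)\|_2\le C|t-s|^{1/2}$ for $|t-s|\le1$. The mass $Q$ is conserved, the functions $\Phi_j$ are bounded and continuous, and in the sense of distributions
\begin{equation}\label{flux}
(\partial_t+c\partial_x)\Phi_j=\sum_{k\ne j}b_jb_k\frac{\g_j-\g_k}{d_{jk}^2}|\ze_{jk}|^2 .
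\end{equation}
For $\ze_0\in C_0^\infty$ the solution is smooth and compactly supported in $x$. A classical solution with $L^2$ data is a solution in the above sense.
\end{Pn}

\begin{proof}
We have $|\ze_{jk}(x,t)|\le\sup_{|s|\le T}|v_{jk}(x-c_{jk}t,s)|$ for $|t|\le T$. If $c_{jl}\ne c_{lk}$, a linear change of variables gives
\[
\|\ze_{jl}\ze_{lk}\|_{L^2(\BR\times(-T,T))}\le|c_{jl}-c_{lk}|^{-1/2}\|v_{jl}\|_{X_T}\|v_{lk}\|_{X_T}.
\]
The other products do not occur in (\ref{eq}). So the integral term is a bilinear map on $X_T$ of norm $O(T^{1/2})$. The contraction principle gives a local solution, with $T$ depending only on $\|\ze_0\|_2$, which depends smoothly on $\ze_0$.

Write $\rho_j=-\sum_k\ze_{jk}\ze_{kj}/d_{jk}$ and $\sigma_j=-\sum_kc_{jk}\ze_{jk}\ze_{kj}/d_{jk}$. The product rule is valid along characteristics. The coefficient of $\ze_{jl}\ze_{lk}\ze_{kj}$ in $\partial_t\rho_j+\partial_x\sigma_j$ is a multiple of $c_{jl}d_{jl}+c_{lk}d_{lk}-c_{jk}d_{jk}=0$. Hence $\partial_t\Phi_j=-\sigma_j$, which is (\ref{flux}), and $Q$ is conserved. Thus the solution is global, and the H\"older estimate is uniform in time.

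Smoothness follows because the solution map commutes with translations. The same estimates hold in domains of dependence. This gives finite speed of propagation and local uniqueness, and so the last two statements.
\end{proof}

Let $w(p,z)$ be the solution of both systems (\ref{Lax}) with $w(0,z)=I_m$. For nonsmooth $\ze$ we define it by integration along the segment $[0,p]$. The coefficients $(x-c_{jk}t)\ze_{jk}(sx,st)$ of the resulting equation have $L^1(0,1)$ norm at most $|x-c_{jk}t|^{1/2}\|v_{jk}\|_{X_{|t|}}$. Hence $w$ depends continuously on $\ze_0$, and it satisfies the first system in (\ref{Lax}) for each $t$. It is entire in $z$, and
\begin{equation}\label{w}
\|w(p,z)^{\pm1}\|\le C_pe^{C_p|\eta|},\qquad w(p,\lambda)^*Bw(p,\lambda)=B\quad(\lambda\in\BR).
\end{equation}
In particular, $\|w^{-1}\|=\|w\|$ for real $z$.

\begin{La}\label{Weyl}
Let $\ze_0\in L^2$. There are $\eta_0>0$ and a matrix function $\vp(p,z)$, analytic for $\eta>\eta_0$, with the following properties.

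(i) $\det\vp=1$ and $\|\vp-I_m\|\le C\eta^{-1/2}\le1/2$ for all $p$. As $x\to-\infty$ we have $\vp\to I_m$. As $x\to+\infty$ we have $\vp\to a(z)$, where $a$ is diagonal and independent of $t$.

(ii) $\vp_x=iz[D,\vp]-\ze\vp$, and
\begin{equation}\label{shift}
\vp(p,z)=w(p,z)\vp(0,z)e^{-iz\ell(p)}.
\end{equation}

(iii) The family $\{\ze(\cdot+x,t):x,t\in\BR\}$ is precompact in $L^2_{\rm loc}$, and uniformly in $p$
\begin{equation}\label{trace}
\Phi_j(p)=-\lim_{\eta\to\infty}\eta\log|\vp_{jj}(p,-i\eta)| .
\end{equation}
\end{La}

The function $\vp$ is the normalized solution of Beals and Coifman \cite{BC}. It is a Weyl function, in the sense of \cite{Sa}, of the system with argument shifted by $p$. Formula (\ref{shift}) combines the shift and evolution formulas of \cite{Sa}.

Put $z_0=-2i\eta_0$, and let $\mu$ be the harmonic measure of $\BC_-$ at $z_0$. Let $H^s$ be the Hardy classes, transplanted to $\BC_-$ from the disc. Let $\cN$ be the field of quotients of $H^\infty$ functions, and $\cN^+$ the Smirnov ring of quotients with outer denominators. For matrices these inclusions are meant entrywise, and functions given for $\eta>\eta_0$ are identified with their continuations. We use the following classical facts \cite{RR}.

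\medskip\noindent
(N1) $\cN^+\cap L^s(\mu)=H^s$. If $f\in\cN^+$, then $\log|f(z_0)|\le\int\log|f|\,d\mu$. If $f$ and $\overline f$ are both boundary values of $H^1$ functions, then $f$ is constant.

\medskip\noindent
(N2) If $f\in\cN^+$, $\tau\in\BR$, and $e^{i\tau z}f(z)$ is bounded for $z=-i\eta$, $\eta\to\infty$, then $e^{i\tau z}f\in\cN^+$.

\medskip\noindent
(N3) Let $f_n\in\cN^+$ and $\sup_n\int|f_n|^s\omega\,d\mu<\infty$, where $s>0$ and $\log\omega\in L^1(\mu)$. If $f_n\to f$ pointwise for $\eta>\eta_0$, then $f\in\cN^+$. If $s=2$ and $\omega=1$, then also $f_n\to f$ weakly in $L^2(\mu)$.

\medskip\noindent
To get (N3), multiply $f_n$ by the outer function of modulus $\omega^{1/s}$. The resulting sequence is bounded in $H^s$.

\section{Asymptotic freedom and an initial-boundary value problem}

\begin{Tm}\label{main}
Let (\ref{B}) hold and $\ze_0\in L^2(\BR)$. The solution of (\ref{eq}) is asymptotically free in each of the following cases:
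\[
\mbox{\rm (a)}\ \ B=I_m;\qquad\mbox{\rm (b)}\ \ m\le3;\qquad\mbox{\rm (c)}\ \ \ze_0\in L^1(\BR).
\]
\end{Tm}

Case (a) is proved in this section, and the other cases in Section 5.

Given real numbers $\g_1,\dots,\g_m$, we call a sequence of points $p_n$ \emph{adapted} to them if
\[
(\ell_j-\ell_k)(p_n)\to+\infty\ \mbox{ for }\g_j>\g_k,\qquad(\ell_j-\ell_k)(p_n)=0\ \mbox{ for }\g_j=\g_k .
\]
A \emph{$c$-sequence} is a sequence $(x_n,t_n)$ adapted to the numbers (\ref{gam}), with $t_n\to+\infty$. If $c\in\cC$, this means that $x_n=ct_n$. The rays $x=c't$ ($c'\in\cC$) cut the half-plane $t>0$ into sectors. If $c\notin\cC$, a $c$-sequence eventually stays in the sector containing the ray $x=ct$, and its distance from these rays tends to infinity.

\begin{La}\label{crit}
A solution is asymptotically free if it has the following two properties.

{\rm (S)} For $c\notin\cC$, the functions $\Phi_j$ converge along every $c$-sequence.

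{\rm (R)} For $c\in\cC$, the function $\ze(\cdot+ct,t)$ has a limit $\ze^c$ in $L^2_{\rm loc}$ as $t\to+\infty$, and $\ze^c_{jk}=0$ whenever $c_{jk}\ne c$.
\end{La}

\begin{proof}
We claim that (S) implies
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{t\to+\infty}\int_{{\rm dist}(x,\,t\cC)>R}\rho(x,t)\,dx=0 .
\end{equation}
Otherwise there are $c\notin\cC$ and two $c$-sequences $(x_n,t_n)$, $(x_n',t_n)$ with $\int_{x_n}^{x_n'}\rho(x,t_n)dx\ge\varepsilon>0$. Interlacing them, we get a $c$-sequence along which $\sum\Phi_j/d_j$ diverges. This proves the claim. Now (\ref{tight}) and (R) give asymptotic freedom with $\ze^+=\sum_{c\in\cC}\ze^c$.
\end{proof}

The next proof integrates conservation laws along characteristics, as is done for discrete Boltzmann equations \cite{Be, Ta}.

\begin{La}\label{elem}
Property {\rm (R)} holds if $B=I_m$ or $m\le3$. Property {\rm (S)} holds if $B=I_m$.
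\end{La}

\begin{proof}
Let $B=I_m$ and $c\in\BR$. For a set of the form $S=\{j:\g_j>\g\}$, $\g\in\BR$, put $\Phi_S=\sum_{j\in S}\Phi_j$. By (\ref{flux}),
\begin{equation}\label{mono}
(\partial_t+c\partial_x)\Phi_S=\sum_{j\in S,\ k\notin S}\frac{\g_j-\g_k}{d_{jk}^2}|\ze_{jk}|^2\ge0 .
\end{equation}
If $c\notin\cC$, the order of the $\g_j$ is the same for all directions in the sector of $c$. So $\Phi_S$ does not decrease in any of these directions. For a $c$-sequence $p_n$ and a fixed $p$, the vector $p_n-p$ eventually has such a direction. Hence $\Phi_S(p_n)\to\sup\Phi_S$. Each $\Phi_j$ is a difference of two functions $\Phi_S$, and (S) follows.

Now let $c\in\cC$. Since $\Phi_S$ is bounded, (\ref{mono}) gives for almost all $y$
\begin{equation}\label{ray}
\int_0^\infty|\ze_{jk}(y+ct,t)|^2dt\le CQ\qquad\mbox{whenever }c_{jk}\ne c .
\end{equation}
For $m\le3$ this holds with any $B$. Indeed, if $c=c_{il}$, the right-hand sides of (\ref{flux}) for $\Phi_i$ and $\Phi_l$ contain at most one nonzero term each.

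It remains to derive (R) from (\ref{ray}). Let $c_{jk}=c$, that is, $\g_j=\g_k$. In every nonzero term of (\ref{eq}) we have $\g_l\ne\g_j$, so both factors satisfy (\ref{ray}). Hence $v_{jk}(y,t)-v_{jk}(y,0)$ converges boundedly for almost all $y$, and therefore in $L^2_{\rm loc}$. Next let $c_{jk}\ne c$ and $\theta\in C_0^\infty$. The function
\[
t\mapsto\|\theta\,\ze_{jk}(\cdot+ct,t)\|_2=\|\theta(\cdot+(c_{jk}-c)t)\,v_{jk}(\cdot,t)\|_2
\]
is square integrable by (\ref{ray}) and uniformly continuous by Proposition \ref{wp}. So it tends to zero.
\end{proof}

This proves case (a) of Theorem \ref{main}. The proof also applies in the quarter-plane, where solutions are again defined by integration along characteristics.

\begin{Tm}\label{quarter}
Let $B=I_m$ and $0\notin\cC$. Prescribe $\ze(\cdot,0)\in L^2(0,\infty)$, and boundary values $\ze_{jk}(0,\cdot)=g_{jk}=-\overline{g_{kj}}\in L^2(0,\infty)$ for $c_{jk}>0$. Then equation (\ref{eq}) has a unique solution for $x,t>0$. If $c_{jk}<0$, then $\ze_{jk}(0,\cdot)\in L^2(0,\infty)$, and $\ze_{jk}(\cdot,t)\to0$ in $L^2(0,\infty)$ as $t\to\infty$. If $c_{jk}>0$, then $\ze_{jk}(\cdot,t)-\ze_{jk}^+(\cdot-c_{jk}t)\to0$ in $L^2(0,\infty)$ for some $\ze^+_{jk}\in L^2(\BR)$.
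\end{Tm}

\begin{proof}
Multiply the right-hand side of (\ref{eq}) by the indicator of $\{x>0\}$. For $x<0$ put $\ze_{jk}(x,0)=g_{jk}(-x/c_{jk})$ if $c_{jk}>0$, and $\ze_{jk}(x,0)=0$ otherwise. This Cauchy problem on the line is equivalent to the given problem. Proposition \ref{wp}, apart from the statement on smoothness, and Lemmas \ref{crit} and \ref{elem} hold for it with the same proofs. So its solution is asymptotically free. Finally, $\ze_{jk}(0,t)=\ze_{jk}^+(-c_{jk}t)$ for $c_{jk}<0$.
\end{proof}

\section{Weyl functions with a shifted argument}

In Sections 4 and 5 the data $\ze_0\in L^2$ and the matrix $B$ in (\ref{B}) are arbitrary. Let $\cY_+(p,z)$ and $\cY_-(p,z)$ be the spans of the first $m_1$ and the last $m_2$ columns of $\vp(p,z)$. They are the ranges of
\[
\begin{bmatrix}I_{m_1}\\ f_+\end{bmatrix}\quad\mbox{and}\quad\begin{bmatrix}f_-\\ I_{m_2}\end{bmatrix},\qquad f_+=\vp_{-+}\vp_{++}^{-1},\quad f_-=\vp_{+-}\vp_{--}^{-1}.
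\]
Put $\omega(p,z)=1-\max_\pm\|f_\pm(p,z)\|^2$. For $m_2=0$ put $\omega=1$.

\begin{La}\label{Szego}
The functions $f_\pm(p,\cdot)$ extend analytically to $\BC_-$, and $\|f_\pm\|<1$ there. The boundary function $\omega_0(\lambda)=\omega(0,\lambda)$ satisfies $\log\omega_0\in L^1(\mu)$. If $\ze_0\in L^1$, then $\omega_0$ is bounded away from zero.
\end{La}

\begin{proof}
Fix $p=(x,t)$ and $y<x$. Let $A_1$ and $A_2$ be the upper and lower blocks of the first $m_1$ columns of $w(x,t,z)w(y,t,z)^{-1}$. Solutions of (\ref{Lax}) satisfy $(Y^*BY)_x=2\eta Y^*BDY$. Hence $A_1^*A_1-A_2^*A_2\ge I_{m_1}$ in $\BC_-$, with equality on $\BR$. So $A_1^{-1}$ and $f_y=A_2A_1^{-1}$ are analytic and contractive in $\BC_-$, and
\begin{equation}\label{fy}
I_{m_1}-f_y^*f_y=(A_1A_1^*)^{-1}\quad\mbox{on }\BR .
\end{equation}
For $\eta>\eta_0$ and $s=x-y$, formula (\ref{shift}) gives
\[
\begin{bmatrix}A_1\\A_2\end{bmatrix}=\vp(p,z)\begin{bmatrix}I_{m_1}\\ e^{izsD_{--}}\,o(1)\,e^{-izsD_{++}}\end{bmatrix}e^{izsD_{++}}\big(I_{m_1}+o(1)\big).
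\]
Here the terms $o(1)$ come from $\vp(y,t,z)^{-1}$. They tend to zero both as $y\to-\infty$ and as $\eta\to\infty$, and the exponentials in the lower block do not increase the moduli of the entries. Thus $f_y\to f_+$ as $y\to-\infty$. By Vitali's theorem the convergence extends to $\BC_-$. Since $f_+(p,-i\eta)\to0$, the maximum principle gives $\|f_+\|<1$.

The function $g_y=e^{izs\Tr D_{++}}/\det A_1$ tends to $1$ as $\eta\to\infty$, so $g_y\in\cN^+$ by (N2). From (\ref{fy}) and (N1) we get
\[
\int\log(1-\|f_y\|^2)\,d\mu\ge2\int\log|g_y|\,d\mu\ge2\log|g_y(z_0)| .
\]
As $y\to-\infty$, the right-hand side tends to $-2\log|\det\vp_{++}(p,z_0)|$. The functional $f\mapsto-\int\log(1-\|f\|^2)d\mu$ is convex, and lower semicontinuous in $L^2(\mu)$ by Fatou's lemma. Hence it is weakly lower semicontinuous, and so it is finite at $f_+$.

If $\ze_0\in L^1$ and $t=0$, then $\|A_1\|\le e^{\|\ze_0\|_1}$ on $\BR$. By (\ref{fy}), $\|f_y\|^2\le1-e^{-2\|\ze_0\|_1}$, and the same is true of $f_+$. The function $f_-$ is treated in the same way, using the last $m_2$ columns and $y\to+\infty$.
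\end{proof}

The spaces $\cY_\pm$ are now defined for all $z\in\BC_-$ and almost all real $z$. By analyticity, $\cY_\pm(p,z)=w(p,z)\cY_\pm(0,z)$.

\begin{La}\label{bound}
(i) Let $\omega(p,z)>0$, and let $Z=Z_++Z_-$, where $Z_\pm$ are subspaces of $\cY_\pm(p,z)$. Then the form $v^*Bv$ is nondegenerate on $Z$, and the $B$-orthogonal projector onto $Z$ has norm at most $4/\omega(p,z)$.

(ii) We have
\begin{equation}\label{wL2}
\sup_{p\in\BR^2}\int\|w(p,\lambda)\|^2\omega_0(\lambda)\,d\mu(\lambda)<\infty .
\end{equation}
\end{La}

\begin{proof}
Both statements are clear for $m_2=0$. Let $m_2>0$. For $v_\pm\in\cY_\pm$ we have
\begin{equation}\label{pos}
\Re\,(v_+-v_-)^*B(v_++v_-)=v_+^*Bv_+-v_-^*Bv_-\ge\frac\omega2\big(|v_+|^2+|v_-|^2\big).
\end{equation}
This gives nondegeneracy. If $v_++v_-$ is the projection of $v$ onto $Z$, the left-hand side equals $\Re\,(v_+-v_-)^*Bv$, and the bound in (i) follows.

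Let $\cJ(p,z)$ be the operator equal to $\pm1$ on $\cY_\pm(p,z)$. It is analytic in $\BC_-$, and $\cJ=\vp B\vp^{-1}$ for $\eta>\eta_0$. By (\ref{pos}), $\Re(B\cJ)\ge\frac\omega4I_m$. So $\Tr\Re(B\cJ)$ is a positive harmonic function, and its boundary integral is at most its value at $z_0$. This value is bounded uniformly in $p$. On the real line $\cJ(p)=w\cJ(0)w^{-1}$, and (\ref{w}) gives
\[
\Re\big(B\cJ(p)\big)=(w^{-1})^*\,\Re\big(B\cJ(0)\big)\,w^{-1}\ge\frac{\omega_0}4(w^{-1})^*w^{-1}.
\]
This proves (\ref{wL2}).
\end{proof}

The next lemma controls the poles of the limits of $\vp$, and their singular inner factors.

\begin{La}\label{key}
Let $\vp(p_n,z)\to K(z)$ and $\vp(p_n',z)\to K'(z)$ for $\eta>\eta_0$, and let $p_n'-p_n$ be adapted to $\g_1,\dots,\g_m$. Denote by $\cE_r$ the coordinate projector in $\Lambda^r\BC^m$ onto those $e_S$, $|S|=r$, for which $\sum_{j\in S}\g_j$ is minimal. Then
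\[
(\Lambda^rK)\,\cE_r\,(\Lambda^rK')^{-1}\in\cN^+\qquad(1\le r\le m).
\]
\end{La}

\begin{proof}
Put $\tau_n=\sum_{j\in S}\ell_j(p_n'-p_n)$ for a minimal $S$. By (\ref{shift}),
\begin{align*}
F_n&:=e^{iz\tau_n}\Lambda^r\big(w(p_n)w(p_n')^{-1}\big)\\
&=\Lambda^r\vp(p_n)\cdot e^{iz\tau_n}\Lambda^re^{-iz\ell(p_n'-p_n)}\cdot\Lambda^r\vp(p_n')^{-1}.
\end{align*}
The middle factor tends to $\cE_r$, and it is contractive in $\BC_-$ for large $n$. So $F_n\in\cN^+$ by (\ref{w}) and (N2). On the real line $\|F_n\|^{1/r}\le\|w(p_n)\|\,\|w(p_n')\|$. It remains to use (\ref{wL2}) and (N3) with $s=1/r$.
\end{proof}

\begin{Pn}\label{H2}
There is a nonzero scalar function $h\in H^\infty$ such that the functions $h\vp(p,\cdot)^{\pm1}$, $p\in\BR^2$, form a bounded set in $H^2$.
\end{Pn}

\begin{proof}
Let $\vp_k$ be the columns of $\vp(0,\cdot)$. Apply Lemma \ref{key} with $p_n=0$, $p_n'=(\mp n,0)$ and $\g_j=\mp d_j$. We get
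\[
\vp_1\wedge\dots\wedge\vp_k\in\cN^+,\qquad(a_{kk}\cdots a_{mm})^{-1}\vp_k\wedge\dots\wedge\vp_m\in\cN^+ .
\]
A vector has zero exterior product with both expressions exactly when it is proportional to $\vp_k$. This is a linear system over the field $\cN$. Hence $\vp_k=\kappa_kv_k$ with $v_k\in\cN$ and a scalar meromorphic $\kappa_k$. The first inclusion then gives $\kappa_1\cdots\kappa_k\in\cN$ for all $k$. So $\vp(0,\cdot)\in\cN$.

Choose a nonzero $h_0\in H^\infty$ with $h_0\vp(0,\cdot)^{\pm1}\in H^\infty$. Let $h$ be the product of $h_0$ and the outer function of modulus $\omega_0^{1/2}$. By (\ref{shift}), (\ref{w}), Lemma \ref{Weyl}(i) and (N2), we have $h\vp(p,\cdot)^{\pm1}\in\cN^+$. The bound follows from (\ref{wL2}) and (N1).
\end{proof}

\section{Large shifts and the outgoing waves}

Fix $c\in\BR$. The level sets $J$ of the function $j\mapsto\g_j$ from (\ref{gam}) will be called blocks. A matrix is block diagonal if it commutes with all $E_J$. For a block $J$, let $S=S(J)$ be the union of the blocks with smaller values of $\g_j$.

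Let $\vp=\vp(0,\cdot)$. By Lemma \ref{bound}(i), for almost all real $\lambda$ there is a $B$-orthogonal projector $\Pi_S$ onto $\spn\{\vp_j(\lambda):j\in S\}$. Let $U(\lambda)$ be the matrix with columns $\vp_k-\Pi_{S(J)}\vp_k$, $k\in J$. Then $U=\vp L$, where $L-I_m$ and $L^{-1}-I_m$ can have nonzero $(j,k)$ entries only for $\g_j<\g_k$. The matrix $\Delta=U^*BU$ is invertible and block diagonal, with
\begin{equation}\label{Delta}
\Delta_{JJ}=V_{JJ}-V_{JS}V_{SS}^{-1}V_{SJ},\qquad V=\vp^*B\vp .
\end{equation}
Moreover,
\begin{equation}\label{UEU}
\|UE_JU^{-1}\|=\|\Pi_{S\cup J}-\Pi_S\|\le8/\omega_0 .
\end{equation}

\begin{Pn}\label{limit}
Suppose that at least one of the following conditions holds:

$(\alpha)$ the signs $b_j$ are constant on each block;

$(\beta)$ the function $\omega_0$ is bounded away from zero.

\noindent
Then there is a block diagonal $K\in\cN$ such that $\vp(p_n,z)\to K(z)$ for $\eta>\eta_0$ and for every $c$-sequence $p_n$.
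\end{Pn}

\begin{proof}
By Montel's theorem, every $c$-sequence has a subsequence along which $\vp$ converges. Let $K$ and $K'$ be two such limits, possibly equal, along $p_n$ and $p_n'$. They belong to $\cN$ by Proposition \ref{H2}, and they tend to $I_m$ as $\eta\to\infty$. It suffices to prove that for each block
\begin{equation}\label{goal}
X_J:=KE_JK'^{-1}=E_J .
\end{equation}
Indeed, summation over $J$ then gives $K=K'$, and so $K$ commutes with $E_J$.

\smallskip
\emph{Step 1: boundary values.} On the real line put
\[
U_n=w(p_n)Ue^{-i\lambda\ell(p_n)}=\vp(p_n)\,e^{i\lambda\ell(p_n)}Le^{-i\lambda\ell(p_n)}.
\]
Since $\ell(p_n)$ is scalar on each block, (\ref{w}) gives $U_n^*B=\Delta U_n^{-1}$. By Proposition \ref{H2} and (N3), we have the weak limits in $L^2(\mu)$
\[
h\vp(p_n)^{\pm1}\to hK^{\pm1},\qquad he^{-i\lambda\tau_n}\vp(p_n)^{\pm1}\to0\quad\mbox{if }\tau_n\to+\infty .
\]
The off-diagonal entries of $L^{\pm1}$ enter $U_n^{\pm1}$ with factors $e^{-i\lambda\tau_n}$ of this kind. Hence $U_n^{\pm1}\to K^{\pm1}$ weakly in $L^2(\Omega,\mu)$ for each set $\Omega$ on which $L^{\pm1}$, $U^{\pm1}$ and $1/h$ are bounded. Such sets exhaust $\BR$ up to a null set. The relation $U_n^*B=\Delta U_n^{-1}$ is preserved by weak limits, so
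\begin{equation}\label{KBK}
K^*BK=\Delta=K'^*BK'\quad\mbox{a.e. on }\BR .
\end{equation}
For $X_J'=K'E_JK^{-1}$ this implies
\begin{equation}\label{sym}
X_J^*=BX_J'B\quad\mbox{a.e. on }\BR .
\end{equation}

\emph{Step 2: $X_J,X_J'\in\cN^+$.} Passing to a subsequence of $p_n'$, we can make $p_n'-p_n$ adapted to (\ref{gam}). The same is true with the roles of the sequences exchanged. So Lemma \ref{key} applies to both pairs $(K,K')$ and $(K',K)$. Put
\[
K_S=\bigwedge_{i\in S}Ke_i,\qquad K^S=\bigwedge_{i\in S}e_i^*K^{-1},
\]
and define $K'_S$, $K'^S$ similarly. All four are equal to $1$ if $S$ is empty. For $r=|S|$ and $r=|S|+1$ the lemma gives
\[
F=K'_S\otimes K^S\in\cN^+,\qquad G=\sum_{j\in J}(K_S\wedge Ke_j)\otimes(K'^S\wedge e_j^*K'^{-1})\in\cN^+ .
\]
Let $\xi$ be a constant row and $v$ a constant column. Expanding block triangular determinants, we find for $j\in J$
\[
(K^S\wedge\xi)(K_S\wedge Ke_j)=\xi Ke_j,\qquad(K'^S\wedge e_j^*K'^{-1})(K_S'\wedge v)=e_j^*K'^{-1}v .
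\]
Therefore $\xi X_Jv=(K^S\wedge\xi)\big(G(K_S'\wedge v)\big)$. The right-hand side is a bilinear form in the entries of $F$ and $G$ with constant coefficients. Hence $X_J\in\cN^+$, and by symmetry $X_J'\in\cN^+$.

\smallskip
\emph{Step 3: $X_J\in L^1(\mu)$.} Assume $(\beta)$. By (\ref{wL2}) and (\ref{UEU}), the functions $U_nU^{-1}=w(p_n)Ue^{-i\lambda\ell(p_n)}U^{-1}$ are bounded in $L^2(\mu)$. So Step 1 gives
\begin{equation}\label{KU}
KU^{-1}\in L^2(\mu).
\end{equation}
The same holds for $K'U^{-1}$. This matrix is $B$-unitary by (\ref{KBK}), so its inverse has the same norm. Hence
\begin{equation}\label{XL1}
X_J=(KU^{-1})(UE_JU^{-1})(K'U^{-1})^{-1}\in L^1(\mu).
\end{equation}

Now assume $(\alpha)$. We may suppose $m_2>0$, since otherwise $(\beta)$ holds. By Vitali's theorem, the functions $f_\pm(p_n,\cdot)$ converge in $\BC_-$ to contractive functions $g_\pm$, where $K_{-+}=g_+K_{++}$ and $K_{+-}=g_-K_{--}$. Condition $(\alpha)$ and (\ref{KBK}) give
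\[
0=\Delta_{+-}=K_{++}^*(g_--g_+^*)K_{--}\quad\mbox{a.e. on }\BR .
\]
By (N1) the functions $g_\pm$ are constant. They vanish as $\eta\to\infty$, so they are zero. Thus $K$, and likewise $K'$, commutes with $B$. Now (\ref{KBK}) says that $K^*K=K'^*K'=B\Delta$. This matrix is positive and block diagonal, so $|KE_Jv|\le|K'v|$ for all $v$. That is, $\|X_J\|\le1$.

\smallskip
By Steps 2 and 3 and by (\ref{sym}), both $X_J$ and $X_J^*$ are boundary values of $H^1$ functions. So $X_J$ is constant, and letting $\eta\to\infty$ we obtain (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $c\notin\cC$ the blocks are single indices, so $(\alpha)$ holds. Proposition \ref{limit} and the uniform convergence in (\ref{trace}) show that $\Phi_j(p_n)$ is a Cauchy sequence for every $c$-sequence. Thus (S) holds for all $\ze_0\in L^2$.

In cases (a) and (b), property (R) is given by Lemma \ref{elem}. In case (c), and also in case (a), condition $(\beta)$ holds for all translates of $\ze_0$. So for $c\in\cC$, $y\in\BR$ and $\eta>\eta_0$ there is a block diagonal limit
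\begin{equation}\label{Ky}
K(y,z)=\lim_{t\to+\infty}\vp(y+ct,t,z).
\end{equation}
Let $\ze^c$ be a limit point of the family $\ze(\cdot+ct,t)$, $t\to+\infty$, which is precompact in $L^2_{\rm loc}$. Passing to the limit in the differential equation of Lemma \ref{Weyl}(ii), we get
\begin{equation}\label{out}
\ze^c(y)=\big(iz[D,K(y,z)]-K_y(y,z)\big)K(y,z)^{-1}.
\end{equation}
So the limit point is unique and block diagonal. This is (R), and Lemma \ref{crit} completes the proof.
\end{proof}

We now characterize the function (\ref{Ky}) in terms of the initial data alone.

\begin{Tm}\label{formula}
Let $\ze_0\in L^2$, and let $B=I_m$ or $\ze_0\in L^1$. Fix $c\in\cC$ and $y\in\BR$. Put $\vp=\vp(y,0,\cdot)$, and construct $U$ and $\Delta$ from $\vp$ as above. For each block $J$ with $S=S(J)$, let $\chi_S$ be a scalar multiple of $\bigwedge_{j\in S}\vp_j$ whose coordinates belong to $\cN^+$ and have no common inner factor. Then there is exactly one block diagonal $K\in\cN$ such that:

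(i) $K^*BK=\Delta$ a.e. on $\BR$, $KU^{-1}\in L^2(\mu)$, and $K(-i\eta)\to I_m$ as $\eta\to\infty$;

(ii) for each block $J$ and each vector function $v=E_Jv\in\cN$,
\[
Kv\in\cN^+\quad\Longleftrightarrow\quad\chi_S\wedge\vp v\in\cN^+ .
\]
With this $K=K(y,z)$, the outgoing waves are given by (\ref{out}) and $\ze^+=\sum_{c\in\cC}\ze^c$.
\end{Tm}

\begin{proof}
We may take $y=0$. Let $K$ be the limit (\ref{Ky}) and $p_n=(cn,n)$. Property (i) follows from (\ref{KBK}), (\ref{KU}) and Lemma \ref{Weyl}(i).

We claim that for a $\Lambda^r\BC^m$-valued function $\psi=\cE_r\psi\in\cN$,
\begin{equation}\label{equiv}
(\Lambda^rK)\psi\in\cN^+\quad\Longleftrightarrow\quad(\Lambda^r\vp)\psi\in\cN^+ .
\end{equation}
The implication from left to right is Lemma \ref{key} for the sequences $0$ and $p_n$. For the converse, multiply $\psi$ by an outer function so that $(\Lambda^r\vp)\psi\in H^\infty$. Then $\psi$ is bounded for $\eta>\eta_0$. By (\ref{shift}),
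\[
\Lambda^r\vp(p_n)\psi=e^{-iz\tau_n}\Lambda^rw(p_n)\,(\Lambda^r\vp)\psi
\]
with real $\tau_n$. These functions belong to $\cN^+$ by (N2). Their limit belongs to $\cN^+$ by (\ref{wL2}) and (N3) with $s=2/r$. This proves the claim.

Put $\kappa=\det K_{SS}$. Apply (\ref{equiv}) to the scalar multiples of $e_S$. We see that $\kappa^{-1}\bigwedge_{j\in S}\vp_j$ belongs to $\cN^+$ and has no common inner factor. So it equals $\chi_S$ up to an outer factor. Now (\ref{equiv}) with $\psi=\kappa^{-1}e_S\wedge v$ gives (ii).

Let $K'$ also satisfy (i) and (ii). By (ii), the functions $KE_JK'^{-1}$ and $K'E_JK^{-1}$ belong to $\cN^+$. By (i), they satisfy (\ref{sym}) and (\ref{XL1}). So (\ref{goal}) holds, and $K'=K$.
\end{proof}

\begin{Rk}
For distinct velocities, each outgoing wave is found from a spectral factorization of one $2\times2$ matrix function (\ref{Delta}). Condition (ii) prescribes the zeros and poles of the factor, that is, the solitons carried by the wave. For $B=I_m$ the matrix $KU^{-1}$ is unitary, so the $L^2$ condition in (i) is automatic.
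\end{Rk}

\section{Darboux matrices and solutions which are not asymptotically free}

We have seen that (\ref{tight}) holds for all $L^2$ data, so the mass always concentrates near the characteristic rays. Nevertheless, the profile on a ray may keep changing forever.

\begin{Tm}\label{counter}
Let (\ref{B}) hold with $m\ge4$ and $m_2\ge1$, and let the velocities $c_{jk}$ $(j<k)$ be pairwise distinct. Then there are data $\ze_0$ of arbitrarily small $L^2$ norm for which the solution is not asymptotically free.

Thus, for distinct velocities, all $L^2$ solutions are asymptotically free if and only if $B=I_m$ or $m\le3$.
\end{Tm}

We start from a single wave whose Dirac system has an eigenvalue embedded in the continuous spectrum. A soliton of arbitrarily small mass changes this wave by a fixed amount, and a soliton of another kind restores it. This instability is related to the non-injectivity of the scattering transform on $L^2$, see \cite{BD, VY}. The transformation below is the Zakharov--Shabat dressing \cite{ZS}, a special case of the GBDT discussed in \cite{Sa}. For $B=I_3$ it was applied to a single wave in \cite{DL}.

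\begin{La}\label{Darb}
Let $\ze$ be a smooth solution with $L^2$ data, and let $\nu>0$. Let $Z(p)$ be spanned by several solutions of (\ref{Lax}) at $z=-i\nu$, each with values in $\cY_+$ or in $\cY_-$. Let $P(p)$ be the $B$-orthogonal projector onto $Z(p)$. Put
\begin{equation}\label{DT}
\wt\ze=\ze-2\nu[D,P],\qquad w_A(p,z)=I_m+\frac{2i\nu}{z-i\nu}P(p).
\end{equation}
Then $\wt\ze$ is a smooth solution with $L^2$ data, and its mass satisfies $\wt Q\le Q+C\nu$, where $C$ depends only on $D$. The matrix $w_A$ takes solutions of (\ref{Lax}) to solutions of the systems corresponding to $\wt\ze$. For $z\in\BC_-\setminus\{-i\nu\}$ it maps $\cY_\pm$ onto $\wt\cY_\pm$.
\end{La}

\begin{proof}
The projector exists by Lemma \ref{bound}(i). Write $P=Y(Y^*BY)^{-1}Y^*B$, where the columns of $Y$ are solutions forming a basis of $Z$. Differentiation gives
\begin{equation}\label{Px}
P_x=(\nu D-\ze)P+P(\nu D+\ze)-2\nu PDP=-\nu[D,P]-\wt\ze P+P\ze .
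\end{equation}
This is equivalent to $(w_A)_x=(izD-\wt\ze)w_A-w_A(izD-\ze)$. The same computation applies to the variable $t$. Hence the transformed systems are compatible. Since also $P^*=BPB$, the off-diagonal part of $u-2\nu P$ satisfies (\ref{Nw}).

We have $\rho_j=([D,u]u)_{jj}$. Together with (\ref{Px}), this yields
\[
\wt\rho_j-\rho_j=2\nu\big(P\ze-\ze P+2\nu(DP-PDP)\big)_{jj}=2\nu(P_{jj})_x .
\]
As $|x|\to\infty$ we have $f_\pm\to0$ for $\eta>\eta_0$, and then in all of $\BC_-$ by Vitali's theorem. So $\limsup_{|x|\to\infty}\|P\|\le4$ by Lemma \ref{bound}(i). Integrating $\wt\rho=\rho-2\nu\,\partial_x\Tr(D^{-1}P)$, we obtain the bound for $\wt Q$.

Finally, for large $\eta$ the function $\wt\vp^{-1}w_A\vp$ is bounded in $x$ and has the form $e^{izxD}Me^{-izxD}$ with $M$ independent of $x$. So it is diagonal, and $w_A\cY_\pm=\wt\cY_\pm$. This equality extends by analyticity.
\end{proof}

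\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: choice of the ray.} There are distinct indices $j,k,l,l'$ with $b_j=1$, $b_k=-1$, such that for $c=c_{jk}$ one of the following holds:

(I) $b_l=b_{l'}$ and $\g_l<\g_j=\g_k<\g_{l'}$;

(II) $b_l=1$, $b_{l'}=-1$ and $\g_l,\g_{l'}<\g_j=\g_k$.

\noindent
Indeed, if $m_2=1$, take $k=m$ and choose $c_{jm}$ neither largest nor smallest among $c_{1m},\dots,c_{m-1,m}$. Then (I) follows from (\ref{gam}). The case $m_1=1$ is similar. If $m_1,m_2\ge2$, the continuous function $c\mapsto\max_{b_i=1}\g_i-\max_{b_i=-1}\g_i$ changes sign, and (II) holds at its zero.

Pass to the variable $x-ct$ and subtract a scalar from $\breve D$. Then $c=0$, $\breve d_j=\breve d_k=0$ and $\g_i=\breve d_i$.

\smallskip
\emph{Step 2: the initial wave.} Let $\ze^\circ$ be the stationary solution whose only nonzero entries are
\[
\ze^\circ_{jk}=\ze^\circ_{kj}=q(x)=\frac{x}{1+x^2}.
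\]
At $z=-i\nu$ its auxiliary systems have the solutions $Y_i=e^{\nu\ell_i(p)}e_i$ for $i=l,l'$, with values in $\cY^\circ_{b_i}$. They also have nonzero solutions $\psi_\pm(x)$ with values in $\cY_\pm^\circ\cap\spn\{e_j,e_k\}$.

The vector $\psi_+$ is proportional to $e_j+fe_k$, where $f$ is real, $|f|<1$ and $f(-\infty)=0$. With $\kappa=\nu d_{jk}$ we have $f'=-\kappa f-q(1-f^2)$. The function $g=(1-f)/(1+f)>0$ satisfies
\[
g'=\frac\kappa2(1-g^2)+2qg,\qquad\mbox{so}\qquad\Big(\frac g{1+x^2}\Big)'\le\frac{\kappa}{2(1+x^2)} .
\]
Hence $g\le\pi\kappa$ on $[-1,1]$. Let $P^\circ$ be the $B$-orthogonal projector onto $\spn\psi_+$. For all small $\nu$ and $|x|\le1$ we obtain
\begin{equation}\label{jump}
2\nu d_{jk}|P^\circ_{jk}|=\frac{2\kappa|f|}{1-f^2}=\frac{\kappa|1-g^2|}{2g}\ge\frac{1-\pi^2\kappa^2}{2\pi}>\frac17 .
\end{equation}
The same estimate holds for $\psi_-$, which is proportional to $f(-x)e_j+e_k$.

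\smallskip
\emph{Step 3: one excursion.} Call a solution $\ze$ admissible if it is obtained from $\ze^\circ$ by finitely many (possibly zero) transformations of Lemma \ref{Darb} with the following property. As $t\to+\infty$, each projector converges, locally uniformly in $x$, to a constant diagonal projector whose $j$th and $k$th diagonal entries are equal. For any solution put
\[
\delta(\ze,t)=\|\ze_{jk}(\cdot,t)-q\|_{L^2(-1,1)} .
\]
If $\ze$ is admissible, then $\delta(\ze,t)\to0$ as $t\to+\infty$. We claim that for every admissible $\ze$ and all $\varepsilon,T>0$ there is an admissible $\wt\ze$ such that
\begin{equation}\label{claim}
\|\wt\ze(\cdot,0)-\ze(\cdot,0)\|_2<\varepsilon,\qquad\delta(\wt\ze,t_1)>1/7\ \mbox{ for some }t_1>T .
\end{equation}

Let $W(p,z)$ be the product of the Darboux matrices leading from $\ze^\circ$ to $\ze$. Take $\nu$ smaller than all their parameters. As $t\to+\infty$, the matrix $W(p,-i\nu)$ tends to an invertible diagonal matrix which is scalar on $\spn\{e_j,e_k\}$. Apply Lemma \ref{Darb} to $\ze$, with $Z=W(p,-i\nu)Z^\circ$ and
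\[
Z^\circ=\begin{cases}\spn\{Y_l+\alpha\psi_{b_l}+\beta Y_{l'}\}&\mbox{in case (I)},\\ \spn\{Y_l+\alpha\psi_+,\ Y_{l'}+\beta\psi_-\}&\mbox{in case (II)}.\end{cases}
\]
For fixed $\nu$ the projector $P$ depends continuously on the real parameters $\alpha,\beta$, locally uniformly in $p$.

Choose $R$ so that the mass of $\ze(\cdot,0)$ outside $[-R,R]$ is small. At $t=0$ we have
\[
\int_{|x|>R}\wt\rho\,dx\le\int_{|x|>R}\rho\,dx+C\nu+\int_{-R}^R(\rho-\wt\rho)\,dx .
\]
So the first inequality in (\ref{claim}) holds as soon as $\nu$ and $\nu\max_{|x|\le R}\|P(x,0)\|$ are less than a suitable $\varepsilon'>0$.

First let $\alpha=\beta=0$, so that $Z^\circ$ is a coordinate subspace. The matrix $W(p,0)$ is a product of $B$-unitary reflections. Hence $W(p,0)Z^\circ$ is nondegenerate, and $P$ stays locally bounded as $\nu\to0$. Fix $\nu$ so small that (\ref{jump}) and both smallness conditions hold.

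Next fix $\alpha\ne0$ so small that these conditions persist, keeping $\beta=0$. As $t\to+\infty$, the space $Z$ tends to $\spn\{\psi_{b_l}\}$ in case (I) and to $\spn\{\psi_+,e_{l'}\}$ in case (II). By (\ref{DT}) and (\ref{jump}), $\delta(\wt\ze,t_1)>1/7$ for some $t_1>T$.

Finally fix $\beta\ne0$ so small that all these strict inequalities persist. Now $Z$ tends to $\spn\{e_{l'}\}$ in case (I) and to $\spn\{e_j,e_k\}$ in case (II). So $\wt\ze$ is admissible, and the claim is proved.

\smallskip
\emph{Step 4: infinitely many excursions.} Let $\mathcal X$ be the closure in $L^2$ of the initial data of admissible solutions. For each integer $n$ consider the subsets of $\mathcal X$
\[
\{\ze_0:\ \delta(\ze,t)>1/7\mbox{ for some }t>n\},\qquad\{\ze_0:\ \delta(\ze,t)<1/14\mbox{ for some }t>n\}.
\]
They are open by Proposition \ref{wp} and dense by Step 3. By Baire's theorem, some $\ze_0$ belongs to all of them. For this solution $\ze_{jk}(\cdot,t)$ has no limit in $L^2(-1,1)$, although $c_{jk}=0$. So it is not asymptotically free. The scaling $\ze\mapsto s\ze(sx,st)$, $s>0$, preserves this property and multiplies $Q$ by $s$.
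\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Weyl}]
Fix $t$. We look for $\vp$ in the form $(I_m+n)\vartheta$, where $n$ has zero diagonal and $\vartheta$ is diagonal. Let the superscripts $d$ and $od$ denote the diagonal and off-diagonal parts. The equation $\vp_x=iz[D,\vp]-\ze\vp$ becomes
\[
\vartheta_x=-(\ze n)^d\vartheta,\qquad n=-\mathcal R\big(\ze+(\ze n)^{od}-n(\ze n)^d\big),
\]
where $\mathcal R$ acts on the $(j,k)$ entry as $(\partial_x-izd_{jk})^{-1}$. This is convolution with $\pm e^{izd_{jk}x}$, restricted to the semiaxis on which it decays. So $\mathcal R$ has norm $O(\eta^{-1})$ in $L^2$. It has norm $O(\eta^{-1/2})$ from $L^2$ to the space $C_0$ of continuous functions vanishing at infinity.

If $\eta_0$ is large in terms of $Q$, the equation for $n$ is a contraction in the unit ball of $C_0$. Its solution satisfies
\[
\|n\|_\infty=O(\eta^{-1/2}),\qquad\|n\|_2=O(\eta^{-1}),\qquad\|n+\mathcal R\ze\|_2=O(\eta^{-3/2}),
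\]
uniformly in $t$ and $\Re z$. Put $\vartheta=\exp\big(-\int_{-\infty}^x(\ze n)^d\big)$. Then $\vp$ is analytic in $z$ and depends continuously, in the supremum norm, on $\ze(\cdot,t)\in L^2$. Also $\det\vp=1$, because $\Tr\ze=0$. This gives (i), except that $a$ might depend on $t$.

Let $\ze_0\in C_0^\infty$. The right-hand side of (\ref{shift}) satisfies the same differential equation in $x$ as $\vp(x,t,z)$. For large $|x|$ it equals $e^{izt\breve D}\vp(x,0,z)e^{-izt\breve D}$. So it is bounded in $x$, with the same limits at $\pm\infty$ as $\vp(x,0,z)$. Two bounded solutions differ by a constant diagonal right factor. Hence (\ref{shift}) holds and $a$ is independent of $t$. Both facts extend to $\ze_0\in L^2$ by continuity.

To prove (iii) we use the conservation of $a$, in the manner of Killip and Vi\c{s}an \cite{KV}. Let $z=-i\eta$ and $T_{jk}=\partial_x(\partial_x+\eta d_{jk})^{-1}$. Replacing $n$ by $-\mathcal R\ze$ in the formula for $\vartheta$, we get, uniformly in $p$,
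\begin{equation}\label{exp}
\eta\log|\vp_{jj}|=-\Phi_j+\sum_{k\ne j}\frac{b_jb_k}{d_{jk}}\,\Re\int_{-\infty}^x\overline{\ze_{kj}}\;T_{jk}\ze_{kj}\,dy+O(\eta^{-1/2}).
\end{equation}
By Plancherel's theorem, $\Re\int_\BR\overline{\ze_{kj}}\,T_{jk}\ze_{kj}=\|T_{jk}\ze_{kj}\|_2^2$, and this quantity is symmetric in $j,k$. Let $x\to+\infty$ in (\ref{exp}), multiply by $-1/d_j$ and sum over $j$:
\[
\sum_{j<k}\frac{\|T_{jk}\ze_{kj}(\cdot,t)\|_2^2}{|d_jd_k|}=Q-\eta\sum_j\frac{\log|a_{jj}(-i\eta)|}{d_j}+O(\eta^{-1/2}).
\]
Up to $O(\eta^{-1/2})$, the right-hand side is independent of $t$. At $t=0$ the left-hand side tends to zero as $\eta\to\infty$. Therefore $\sup_t\|T_{jk}\ze_{kj}(\cdot,t)\|_2\to0$, and (\ref{exp}) yields (\ref{trace}). For fixed $\eta$ the functions $\ze_{kj}-T_{jk}\ze_{kj}$ and their $x$-derivatives are bounded in $L^2$, uniformly in $t$. This gives the precompactness in (iii).
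\end{proof}

\end{document}
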